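\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\newtheorem*{intrormk}{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathrm{k}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\kr}{\mathrm{kr}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
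\newcommand{\Dp}{\mathcal{D}^p}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\adjt}{[\tfrac12]}
\newcommand{\lto}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}

\title{L-theory of $C^*$-algebras with arbitrary involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the L-theory spectrum of a real $C^*$-algebra with respect to any involution, and more generally any duality on its perfect derived category, in terms of $C_2$-equivariant topological K-theory. All L-groups are kernels or cokernels of explicit maps of topological K-groups. The case of the $C^*$-involution is a theorem of Land, Nikolaus and Schlichting. The computation extends to all involutions on hermitian and on commutative Banach algebras, but not to all Banach algebras. We also solve the problem, posed by the same authors, of comparing the signature operator integrally with the L-theoretic fundamental class.
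\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebraic L-theory of a ring depends on the choice of an involution. A $C^*$-algebra has a preferred one, and for this choice its L-theory is governed by its topological K-theory. The aim of this paper is to determine the L-theory for every other choice as well.

For complex $C^*$-algebras with their $C^*$-involution, Karoubi, Miller and Rosenberg identified the L-groups with the K-groups \cite{Kar80,Mil,Ros}, and Land and Nikolaus compared the two spectra \cite{LN}. Land, Nikolaus and Schlichting then proved that every real $C^*$-algebra satisfies
\begin{equation}\label{eq:LNS}
\L(A,*)\simeq \k(A)\otimes_{\ko}\L(\R),
\end{equation}
and deduced a description of the L-groups \cite[Theorems A and B]{LNS}. Here and below, $\L$ is projective L-theory, $\K$ is topological K-theory, and $\ell$ and $\k$ are their connective covers.

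Other involutions occur naturally. Surgery on non-orientable manifolds uses the involution $g\mapsto w(g)g^{-1}$ of a group algebra, bilinear forms on complex vector bundles use the identity of $C(X,\C)$, and indefinite inner products lead to Krein adjoints. For such involutions \eqref{eq:LNS} fails, and no formula in terms of $\K(A)$ can replace it. Indeed, the Cuntz algebra $\mathcal O_2$ has trivial K-theory, and we will see that every countable $\Z\adjt$-module is its Witt group for a suitable involution.

What is missing is the K-theory of a crossed product. From now on, all algebras are real and all involutions are $\R$-linear. A \emph{grading} of a $C^*$-algebra $A$ is a $*$-automorphism $\alpha$ with $\alpha^2=\id$. It determines two $C^*$-algebras
\[ A_\pm=A\oplus Au,\qquad ua=\alpha(a)u,\quad u^2=\pm1,\quad u^*=u^{-1}, \]
of which $A_+$ is $A\rtimes C_2$. The equivariant K-theory $\K_{C_2}(A)$ is a genuine $C_2$-spectrum with underlying spectrum $\K(A)$ and fixed points $\K(A_+)$. We write $(-)^\phi$ for geometric fixed points, and $\K(A_+)\adjt^-$ for the summand of $\K(A_+)\adjt$ on which the automorphism $u\mapsto-u$ acts by $-1$.

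\begin{introthm}\label{A}
Let $A$ be a $C^*$-algebra and $\dagger$ any involution of its underlying algebra. Then $A$ has a canonical grading $\alpha$ such that $(A,\dagger)\cong(A,\alpha\circ *)$. For this grading there is a natural equivalence
\[ \ell(A,\dagger)\simeq\big(\tau_{\geq0}\K_{C_2}(A)\big)^\phi=\cofib\big(\k(A)_{hC_2}\to\k(A\rtimes C_2)\big) \]
and a natural pullback square
\[\begin{tikzcd}
\L(A,\dagger)\ar[r]\ar[d] & \K(A\rtimes C_2)\adjt^-\ar[d]\\
\k(A)^{tC_2}\ar[r] & \K(A)^{tC_2}.
\end{tikzcd}\]
\end{introthm}

\begin{introthm}\label{B}
In the same situation, induction and restriction along $A\subseteq A_\pm$ give natural isomorphisms
\begin{enumerate}
\item $\L_0(A,\dagger)\cong\coker\big(\K_0(A)\to\K_0(A_+)\big)$,
\item $\L_1(A,\dagger)\cong\ker\big(\K_{-1}(A_-)\to\K_{-1}(A)\big)$,
\item $\L_2(A,\dagger)\cong\coker\big(\K_0(A)\to\K_0(A_-)\big)$,
\item $\L_3(A,\dagger)\cong\ker\big(\K_{-1}(A_+)\to\K_{-1}(A)\big)$.
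\end{enumerate}
\end{introthm}

No compatibility between $\dagger$ and $*$ is assumed. Naturality refers to $*$-homomorphisms which commute with $\dagger$.

\begin{intrormk}
For $\dagger=*$ the grading is trivial, $A_+=A\times A$ and $A_-=A_\C$, and we recover the formulas of \cite{LNS}; see Example~\ref{ex:trivial}. Even in this case Theorem~\ref{A} differs from \eqref{eq:LNS} in that it does not take $\L(\R)$ as an input.

The closest earlier result for other involutions is due to Karoubi, Schlichting and Weibel \cite[\S2]{KSW}. They identify the Grothendieck--Witt groups of Real vector bundles with equivariant K-groups, which amounts to the even degrees of Theorem~\ref{B} for commutative $A$ and $\dagger=\id$. Bundles of finite-dimensional algebras are treated in \cite{KW}. The square in Theorem~\ref{A} is modelled on Greenlees' equivariant connective K-theory \cite{Gre}. A related description of $\ell(\R)$ as a real Betti realisation is due to Bannwart \cite{Ban}.
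\end{intrormk}

\subsection*{Dualities and Banach algebras}
L-theory is defined for every duality on the $\infty$-category $\Dp(A)$ of perfect complexes. Over a $C^*$-algebra, the theorems above account for all of these.

\begin{introthm}\label{C}
Let $A$ be a unital $C^*$-algebra and $D$ any duality on $\Dp(A)$, not assumed to be $\R$-linear or to preserve projective modules. Then $\L(\Dp(A),D)$ is a finite sum of shifts of spectra $\L(B,\dagger)$, where $B$ is a $C^*$-algebra Morita equivalent to a direct factor of $A$ and $\dagger$ is an involution of $B$.
\end{introthm}

Connes asked whether the Witt group of an involutive Banach algebra is $\K_0$ of its enveloping $C^*$-algebra. See \cite{Bad} for this question, for Bost's work on the commutative case, and for a positive answer, based on \cite{Kar80}, when the involution is \emph{hermitian}. This means that the self-adjoint elements of $A_\C$ have real spectrum. If $A$ admits a hermitian involution $*$, let $\widehat A$ be the enveloping $C^*$-algebra of $(A,*)$. If $A$ is commutative, let $\widehat A$ be the real $C^*$-algebra which is the target of the Gelfand transform.

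\begin{introthm}\label{D}
Let $A$ be a Banach algebra which admits a hermitian involution or is commutative. Then every continuous involution $\dagger$ of $A$ induces one of $\widehat A$, and $\L(A,\dagger)\to\L(\widehat A,\dagger)$ is an equivalence.
\end{introthm}

Some hypothesis is needed here. There is a Banach algebra with involution which has a non-zero Witt group and no non-zero continuous homomorphism to any $C^*$-algebra (Example~\ref{ex:lp}).

\subsection*{The signature operator}
Let $\tau_\C\colon\ku\to\ell(\C)$ be the comparison map of \cite{LN} and $\sigma_\C\colon\MSO\to\ell(\C)$ the Sullivan--Ranicki orientation. The identity below is proved up to $2$-power torsion in \cite[Proposition 8.3]{LNS}, and \cite[Problem 8.4]{LNS} asks whether it holds integrally. We show that it does, by an argument which is independent of the rest of the paper.

\begin{introthm}\label{E}
Let $M$ be a closed oriented smooth $n$-manifold and $[D_M]\in\ku_n(M)$ the class of its signature operator. Then
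\[ \tau_\C([D_M])=2^{\lfloor n/2\rfloor}\cdot\sigma_\C([M])\quad\text{in }\ell(\C)_n(M). \]
\end{introthm}

\section{Preliminaries}

Involutions of Banach algebras are taken to be continuous. For $C^*$-algebras this is automatic, by uniqueness of the complete norm topology \cite{Joh}. Spectra of elements and operators are formed after complexification. For a compact space $X$ we write $A^X=C(X,A)$. All our functors are extended to non-unital algebras by taking the fibre of the map induced by the augmentation of the unitalisation. A natural statement for unital algebras thus passes to non-unital ones as a retract, and we assume in all proofs that $A$ is unital.

\subsection*{$C_2$-spectra}
We regard genuine $C_2$-spectra $X$ as spectral Mackey functors. The underlying spectrum $X^e$, the fixed points and the geometric fixed points are related by a map of cofibre sequences
\begin{equation}\label{eq:isotropy}
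\begin{tikzcd}[row sep=small]
(X^e)_{hC_2}\ar[r]\ar[d,equal] & X^{C_2}\ar[r]\ar[d] & X^\phi\ar[d]\\
(X^e)_{hC_2}\ar[r] & (X^e)^{hC_2}\ar[r] & (X^e)^{tC_2}.
\end{tikzcd}
\end{equation}
The truncations $\tau_{\geq0}X$ and $\tau_{<0}X$ are formed on $X^e$ and on $X^{C_2}$ separately.

A symmetric monoidal groupoid $\mathcal G$ with $C_2$-action extends uniquely to a Mackey functor in $\mathbb E_\infty$-monoids whose restriction map is $\mathcal G^{hC_2}\to\mathcal G$, see \cite[\S8]{BGS}. Its group completion is a connective $C_2$-spectrum, which we denote by $\bk(\mathcal G)$.

\subsection*{Real K-theory}
Let $(R,\dagger)$ be a ring with involution in which $2$ is invertible. Let $\cP_\dagger(R)$ be the groupoid of finitely generated projective $R$-modules, with $C_2$ acting by duality. We use the following properties of the real K-theory spectrum $\KR(R)$ of \cite[\S4]{CDHII}.
\begin{enumerate}
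\item[(R1)] Its underlying spectrum is connective algebraic K-theory, $\KR(R)^{C_2}=\GW(R)$, and $\KR(R)^\phi=\L(R)$.
\item[(R2)] There is a natural equivalence $\KR(R)\simeq S^{4-4\sigma}\otimes\KR(R)$, where $\sigma$ is the sign representation.
\item[(R3)] There is a natural equivalence $\bk(\cP_\dagger(R))\simeq\tau_{\geq0}\KR(R)$.
\end{enumerate}
Property (R2) combines the natural equivalence $\KR(\mathcal C^{[1]})\simeq S^{1-\sigma}\otimes\KR(\mathcal C)$ for Poincar\'e categories $\mathcal C$ with the double shift of complexes. For (R3), recall that $\KR$ is obtained by applying $\GW$ to a Mackey object in Poincar\'e categories. Taking spaces of Poincar\'e objects instead gives the Mackey functor formed by the core of $\Dp(R)$ and its homotopy fixed points. Restricting to projective modules yields a map $\bk(\cP_\dagger(R))\to\KR(R)$. It is a connective cover by the group completion theorems for K-theory and for Grothendieck--Witt theory, see \cite[Appendix A]{Sch} and \cite[Theorem A]{HS}.

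For a Banach algebra with involution we put
\[ \kr(A,\dagger)=\big|\KR(A^{\Delta^\bullet})\big|. \]
Its underlying spectrum is $\k(A)$, and its fixed points are the spectrum $\GW_{\mathrm{top}}(A)$ of \cite[\S10]{Sch}.

\begin{Lemma}\label{lem:kr}
There are natural equivalences
\[ \kr(A,\dagger)^\phi\simeq\L(A,\dagger),\qquad \kr(A,\dagger)\simeq S^{4-4\sigma}\otimes\kr(A,\dagger),\qquad \tau_{\geq0}\kr(A,\dagger)\simeq\big|\bk(\cP_\dagger(A^{\Delta^\bullet}))\big|. \]
\end{Lemma}
\begin{proof}
By \cite[Proposition 3.2]{LNS}, the map $\L(A)\to|\L(A^{\Delta^\bullet})|$ is an equivalence for every Banach algebra with involution. This gives the first claim, and (R2) gives the second. The target of this map is homotopy invariant in $A$, so $\L$ is homotopy invariant and the simplicial spectrum $\L(A^{\Delta^\bullet})$ is constant. By (R1), $\tau_{<0}\KR(R)$ has trivial underlying spectrum and fixed points $\tau_{<0}\L(R)$. Hence $\tau_{<0}\KR(A^{\Delta^\bullet})$ is constant too. The realisation therefore commutes with $\tau_{\geq 0}$, and (R3) gives the last claim.
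\end{proof}

\subsection*{Equivariant K-theory}
For a graded $C^*$-algebra $A$, let $\cP_\alpha(A)$ be the groupoid of finitely generated projective modules with the action induced by $\alpha$, and put
\[ \k_{C_2}(A)=\big|\bk(\cP_\alpha(A^{\Delta^\bullet}))\big|. \]
Since $2$ is invertible, $\cP_\alpha(A)^{hC_2}$ is the groupoid of finitely generated projective $A_+$-modules. So $\k_{C_2}(A)$ has underlying spectrum $\k(A)$ and fixed points $\k(A_+)$. Its transfer and restriction are induction and restriction of modules.

All these $C_2$-spectra are $\ko$-modules. Indeed, the groupoid $\mathcal E_n$ of Euclidean vector bundles on $\Delta^n$ is a commutative semiring, and the group completion of $|\mathcal E_\bullet|$ is $\ko$. The tensor product makes $\mathcal E_n$ act on $\cP_\alpha(A^{\Delta^n})$, on $\cP_\dagger(A^{\Delta^n})$, and on the Poincar\'e category of $A^{\Delta^n}$, compatibly with shifts. Actions of a semiring are preserved by product preserving functors between semiadditive $\infty$-categories, and natural transformations of such functors are linear. In particular, the last two equivalences of Lemma~\ref{lem:kr} are $\ko$-linear.

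With $\beta\in\pi_8\ko$ the Bott element, we set $\K_{C_2}(A)=\k_{C_2}(A)[\beta^{-1}]$. By Bott periodicity for $A$ and $A_+$, its connective cover is $\k_{C_2}(A)$.

\section{Proof of Theorems \ref{A} and \ref{B}}

We first construct the grading. The next result says that every involution makes $A$ a Krein $C^*$-algebra in the sense of \cite{Kaw}, up to an equivalent norm. It is a form of Okayasu's polar decomposition of automorphisms \cite{Oka}, and the use of a logarithm goes back to Zeller-Meier \cite{Zel}. We give a direct proof.

\begin{Prop}\label{prop:polar}
Let $\dagger$ be an involution of a $C^*$-algebra $A$. Then the automorphism $\rho=\dagger\circ*$ has real spectrum, $\alpha=\operatorname{sign}(\rho)$ is a grading, and $|\rho|^{1/2}\colon(A,\alpha\circ*)\to(A,\dagger)$ is an isomorphism of algebras with involution.
\end{Prop}
\begin{proof}
Extend $\rho$ linearly and $*$ antilinearly to $A_\C$. Since $\dagger^2=\id$, we have $*\rho*=\rho^{-1}$. Let $\lambda$ be a boundary point of the spectrum of $\rho$. It is non-zero and is an approximate eigenvalue. So the $C^*$-algebra $\ell^\infty(A_\C)/c_0(A_\C)$ contains an element $x\neq0$ with $\rho(x)=\lambda x$. Then $\rho(x^*)=\bar\lambda^{-1}x^*$ and
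\[ \rho(x^*x)=(\lambda/\bar\lambda)\,x^*x. \]
Algebra automorphisms preserve spectra, and the spectrum of $x^*x$ lies in $[0,\infty)$ and is not $\{0\}$. Hence $\lambda=\bar\lambda$. Thus the boundary of the spectrum of $\rho$ is real, and so is the whole spectrum.

We can now define $\alpha=\operatorname{sign}(\rho)$ and $\delta=\log|\rho|$ by holomorphic functional calculus. These operators preserve $A$, commute, and satisfy
\[ \rho=\alpha e^\delta,\qquad\alpha^2=\id,\qquad *\alpha*=\alpha,\qquad *\delta*=-\delta. \]
We claim that $\delta$ is a derivation. On the Banach space of bounded bilinear maps $\nu\colon A_\C\times A_\C\to A_\C$ consider
\[ \Lambda(\nu)=\delta\circ\nu-\nu\circ(\delta\times\id)-\nu\circ(\id\times\delta). \]
This is a sum of three commuting operators with real spectrum, so it has real spectrum. As $e^{2\delta}=\rho^2$ is an automorphism, the multiplication $\mu$ satisfies $e^{2\Lambda}\mu=\mu$. The entire function $(e^{2z}-1)/z$ has no real zeros, so $\Lambda\mu=0$, as claimed.

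It follows that $|\rho|^{1/2}=e^{\delta/2}$ and $\alpha=\rho e^{-\delta}$ are automorphisms. Finally, $e^{\delta/2}\circ(\alpha\circ*)\circ e^{-\delta/2}=\alpha e^\delta\circ*=\dagger$.
\end{proof}

From now on we may assume that $\dagger=\alpha\circ*$. The main step is to compare the duality action on projective modules with the action of $\alpha$.

\begin{Prop}\label{prop:cartan}
For a graded $C^*$-algebra $A$ and $\dagger=\alpha\circ*$, there is a natural $\ko$-linear equivalence of $C_2$-spectra $\tau_{\geq0}\kr(A,\dagger)\simeq\k_{C_2}(A)$.
\end{Prop}
\begin{proof}
We use the following model $\cP(A)$ for the groupoid of projective modules. Its objects are the projections $p=p^*=p^2$ in the algebras $M_n(A)$. A morphism $p\to q$ is a matrix $g=qgp$ which induces an isomorphism between the images. The two actions are strict. Both send $p$ to $\alpha(p)$, and on morphisms they are
\[ T_\alpha(g)=\alpha(g),\qquad T_\dagger(g)=\alpha(g^*)^{-1}. \]
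They agree on the subgroupoid $\cU(A)$ of unitary morphisms. We obtain equivariant symmetric monoidal functors
\[ \cP_\dagger(A^{\Delta^n})\longleftarrow\cU(A^{\Delta^n})\lto\cP_\alpha(A^{\Delta^n}), \]
which are linear over $\mathcal E_n\simeq\cU(\R^{\Delta^n})$. Group completion commutes with realisation. So by Lemma~\ref{lem:kr} it suffices to show, for either action $T$ and each subgroup $H\subseteq C_2$, that
\[ \big|\cU(A^{\Delta^\bullet})^{hH}\big|\lto\big|\cP(A^{\Delta^\bullet})^{hH}\big| \]
is an equivalence of spaces.

Call a positive invertible element of $pM_n(A)p$ a \emph{metric} on $p$. Let $\cU'(A)$ be the groupoid of pairs $(p,m)$ with $m$ a metric, where a morphism $(p,m)\to(p',m')$ is a $g\colon p\to p'$ with $g^*m'g=m$. The functor $T$ commutes with $*$ and preserves positivity, so it acts on $\cU'(A)$ by $(p,m)\mapsto(Tp,Tm)$. The inclusion $\cU(A)\to\cU'(A)$, $p\mapsto(p,p)$, is equivariant. It is an equivalence because metrics have square roots. We may therefore replace $\cU$ by $\cU'$.

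An object of $\cP(A)^{hC_2}$ is a pair $(p,c)$ with $c\colon p\to Tp$ and $T(c)c=\id$. Its lifts to $\cU'(A)^{hC_2}$ are the metrics on $p$ fixed by the involution
\[ \theta(m)=c^*\,T(m)\,c. \]
For metrics $a$ and $b$, the geometric mean
\[ a\#b=a^{1/2}(a^{-1/2}ba^{-1/2})^{1/2}a^{1/2} \]
is the unique metric $x$ with $xa^{-1}x=b$. This characterisation shows that $a\#a=a$, that $a\#b=b\#a$, and that $\theta(a\#b)=\theta(a)\#\theta(b)$. Hence $m\mapsto m\#\theta(m)$ retracts the metrics onto the $\theta$-fixed ones, naturally in graded $*$-homomorphisms.

We claim that for each $q$ the map on $q$-simplices of the nerves,
\[ N_q\big(\cU'(A^{\Delta^\bullet})^{hH}\big)\lto N_q\big(\cP(A^{\Delta^\bullet})^{hH}\big), \]
is a trivial Kan fibration, which will finish the proof. A lift of a chain of $q$ morphisms is the same as a lift of its first object. So we are given a projection $p$ over $A^{\Delta^n}$ and a metric $m_0$ on its restriction to $\partial\Delta^n$, and we have to extend $m_0$ over $\Delta^n$. If $H=C_2$, then $m_0$ is $\theta$-fixed and the extension has to be so as well. Restriction to $\partial \Delta^n$ is surjective on the corner algebras of $p$. Thus $\log m_0$ lifts to a self-adjoint element $h$, and $m=\exp h$ extends $m_0$. If $H=C_2$, we take $m\#\theta(m)$ instead.
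\end{proof}

To pass from connective to periodic spectra we use the following lemma. Its key step, that a spectrum which is periodic and bounded above must vanish, is taken from the proof of \cite[Theorem C]{LNS}, where it is carried out modulo $2$ and an integral version is indicated.

\begin{Lemma}\label{lem:formal}
Let $X$ be a $\ko$-module in $C_2$-spectra and $Y=X[\beta^{-1}]$. Suppose that $X^e$ is connective, that $\tau_{\geq0}X\to\tau_{\geq0}Y$ is an equivalence, and that $X\simeq S^{4-4\sigma}\otimes X$ as $\ko$-modules. Then
\begin{enumerate}
\item $\tau_{\geq0}(X^\phi)\simeq(\tau_{\geq0}Y)^\phi$,
\item $X^\phi$ is the pullback of $(\tau_{\geq0}Y^e)^{tC_2}\to(Y^e)^{tC_2}\leftarrow Y^\phi$,
\item $\pi_0X^\phi\cong\coker(\pi_0Y^e\to\pi_0Y^{C_2})$ and $\pi_{-1}X^\phi\cong\ker(\pi_{-1}Y^{C_2}\to\pi_{-1}Y^e)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The spectrum $(\tau_{\geq0}X)^\phi$ is connective. Since $\tau_{<0}X$ has trivial underlying spectrum, $(\tau_{<0}X)^\phi=\tau_{<0}(X^{C_2})$ lies in negative degrees. This proves (1).

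For a $C_2$-spectrum $Z$, let $F(Z)$ be the fibre of $Z^{C_2}\to(Z^e)^{hC_2}$. By \eqref{eq:isotropy} it is also the fibre of $Z^\phi\to(Z^e)^{tC_2}$. The functor $F$ is exact and vanishes on induced spectra, so $F(S^\sigma\otimes Z)\simeq F(Z)$. Now let $Q$ be the cofibre of $X\to Y$. Both $Q^e$ and $Q^{C_2}$ are bounded above, hence so is $F(Q)$. By $\ko$-linearity we have $Q\simeq S^{4-4\sigma}\otimes Q$, and thus $F(Q)\simeq\Sigma^4F(Q)$. Therefore $F(Q)=0$, which is (2).

As $(X^e)_{hC_2}$ is connective, \eqref{eq:isotropy} gives the formula for $\pi_0$ and shows that $\pi_{-1}X^\phi\cong\pi_{-1}X^{C_2}$. The vanishing of $F(Q)$ says that $Q^{C_2}\simeq(\tau_{<0}Y^e)^{hC_2}$. So $\pi_0Q^{C_2}=0$, and restriction embeds $\pi_{-1}Q^{C_2}$ in $\pi_{-1}Y^e$. The long exact sequence of $X^{C_2}\to Y^{C_2}\to Q^{C_2}$ now gives the formula for $\pi_{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
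The grading is that of Proposition~\ref{prop:polar}. Let $X=\kr(A,\dagger)$. Inverting $\beta$ kills bounded above modules, so Proposition~\ref{prop:cartan} identifies $Y=X[\beta^{-1}]$ with $\K_{C_2}(A)$ and shows that $\tau_{\geq0}X\simeq\tau_{\geq0}Y$. By Lemma~\ref{lem:kr}, we may apply Lemma~\ref{lem:formal}, and $X^\phi=\L(A,\dagger)$. It remains to identify $Y^\phi$ with $\K(A_+)\adjt^-$.

The number $2$ is invertible on $\KO\otimes\L(\R)$, see \cite[proof of Theorem 9.3]{LNS}. As $\L(A,\dagger)$ is an $\L(\R)$-module, it is invertible on $\KO\otimes\L(A,\dagger)$. By the bar construction it is then invertible on $Y^\phi=\KO\otimes_\ko\L(A,\dagger)$. Thus $Y^\phi$ is the cofibre of $\K(A)\adjt_{hC_2}\to\K(A_+)\adjt$. Let $\hat\alpha$ be the automorphism $u\mapsto-u$ of $A_+$. On K-groups we have
\[ \res\circ\ind=1+\alpha,\qquad\ind\circ\res=1+\hat\alpha,\qquad\hat\alpha\circ\ind=\ind. \]
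After inverting $2$, induction therefore maps the coinvariants of $\K_*(A)$ isomorphically onto the $\hat\alpha$-invariants of $\K_*(A_+)$. So the complementary summand $\K(A_+)\adjt^-$ maps to $Y^\phi$ by an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Statements (1) and (4) are Lemma~\ref{lem:formal}(3) for $X=\kr(A,\dagger)$. For the other two, let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and grade $B=M_2(A)$ by $x\mapsto J\alpha(x)J^{-1}$. The associated involution of $B$ is the adjoint for the skew-hermitian form $J$ on $A^2$. By Morita invariance, $\L_n(B)$ is the $n$-th skew-hermitian L-group of $(A,\dagger)$, which is $\L_{n+2}(A,\dagger)$. Moreover, $u\mapsto Ju$ defines an isomorphism $B_+\cong M_2(A_-)$ which is the identity on $B$. Hence (1) and (4) for $B$ are (3) and (2) for $A$.
\end{proof}

\section{Proof of Theorem \ref{C}}

A duality on $\Dp(A)$ is an exact equivalence $D\colon\Dp(A)^{\mathrm{op}}\to\Dp(A)$ together with coherent biduality data. We write $\L(\Dp(A),D)$ for the L-theory of the associated symmetric Poincar\'e structure. The analytic input for Theorem~\ref{C} is the following rigidity statement.

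\begin{Lemma}\label{lem:rigid}
Let $A$ be a unital $C^*$-algebra and $T$ a perfect complex with $\Hom(T,T[1])=0$. Then $T$ is a finite sum of shifts of finitely generated projective modules.
\end{Lemma}
\begin{proof}
Represent $T$ by a bounded complex of finitely generated projective Hilbert modules. Its differential $d$ lies in the $C^*$-algebra $\End_A(\bigoplus_jT_j)$. For a continuous function $f$ we have $df(d^*d)=f(dd^*)d$, and the norm of this element is the supremum of $t^{1/2}|f(t)|$ on the spectrum of $d^*d$. Hence
\[ e=\lim_{\varepsilon\to0^+}d\,(d^*d+\varepsilon)^{-1/4} \]
exists, has the same degree as $d$, and satisfies $de=0=ed$. It is thus a chain map $T\to T[1]$, and by assumption $e=dx-xd$ for some $x$.

Let $\lambda>0$ be in the spectrum of $d^*d$. Choose a continuous $g\colon\R\to[0,1]$ with support in $(0,2\lambda)$ and $g(\lambda)=1$. Multiplying $e=dx-xd$ by $g(dd^*)$ on the left and by $g(d^*d)$ on the right gives
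\[ \lambda^{1/4}\leq2\,(2\lambda)^{1/2}\,\|x\|. \]
So the non-zero spectrum of $d^*d$ is bounded away from $0$. The function with $f(0)=0$ and $f(t)=1/t$ for $t>0$ is then continuous on the spectrum, and $s=f(d^*d)d^*$ satisfies $dsd=d$. The complex is therefore split. It is equivalent to its homology, which is degreewise a summand of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We have $\Hom(DA,(DA)[1])\cong\Hom(A,A[1])=0$. By Lemma~\ref{lem:rigid}, $DA\simeq\bigoplus_jP_j[j]$ with $P_j$ projective. Then $A$ is anti-isomorphic to $\End(DA)=\prod_j\End(P_j)$, which gives a finite product decomposition $A=\prod_jA_j$ with $D(A_j)\simeq P_j[j]$. Let $P$ be the $A_k$-component of $P_j$. Then $D(P[j])$ is concentrated in degree $k-j$ and is a summand of $A_j$, so $P=0$ for $k\neq j$. Thus $D$ preserves each factor $\Dp(A_j)$, and on this factor $D'=\Sigma^{-j}D$ preserves projective modules.

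L-theory preserves finite products, and shifting the duality shifts the L-spectrum. So it suffices to treat $(\Dp(A_j),D')$. The projective generator $A_j\oplus D'A_j$ carries a hyperbolic form. It identifies $(\Dp(A_j),D')$ with the perfect complexes over its endomorphism ring $B$, with the duality given by the adjoint $\dagger$. Here $B$ is a $C^*$-algebra Morita equivalent to $A_j$. The only remaining issue is that the ring involution $\dagger$ need not be $\R$-linear.

By a theorem of Kaplansky \cite{Kap}, a ring isomorphism of semisimple complex Banach algebras is $\R$-linear away from a finite-dimensional direct factor. We apply this to the automorphism of $B_\C=B\otimes_\Z\Z[i]$ induced by $\dagger\circ*$. It follows that the ideal $I\subseteq B$ generated by the elements $\lambda^\dagger-\lambda$ for $\lambda\in\R$ is finite-dimensional. It is $\dagger$-stable, so $B=I\times B/I$ as rings with involution, and $\dagger$ is $\R$-linear on $B/I$.

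Finally, $I$ is a product of simple algebras. Two factors which are interchanged by $\dagger$ contribute nothing to L-theory. Consider an invariant factor on which $\dagger$ is not $\R$-linear. Since $\R$ has no non-trivial automorphisms, this factor is some $M_n(\C)$, and $\dagger$ is non-trivial on its centre. By Morita invariance it contributes $\L(\C,\dagger)$. By the Artin--Schreier theorem the fixed field of $\dagger$ is real closed. So the L-groups are $\Z$ in even degrees, detected by the signature, and zero in odd degrees. The same holds for the subfield $\overline\Q$, whence $\L(\overline\Q,\dagger)\simeq\L(\C,\dagger)$. All non-trivial involutions of $\overline\Q$ are conjugate, so this spectrum is equivalent to $\L(\C,*)$.
\end{proof}

\section{Proof of Theorem \ref{D}}

For $n>0$, the groups $\pi_n\k(A)$ and $\pi_n\GW_{\mathrm{top}}(A)$ are $\pi_{n-1}$ of the stable general linear group and of the stable unitary group of the hyperbolic forms \cite[Proposition 10.2]{Sch}. By clutching, they are the reduced parts of $\K_0(A^{S^n})$ and $\GW_0(A^{S^n})$. We begin with the hermitian version of the classical density theorem.

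\begin{Lemma}\label{lem:density}
Let $f\colon A\to B$ be a continuous unital map of Banach algebras with involution. If $f$ has dense image and $f_\C$ detects invertible elements, then $\L(f)$ is an equivalence.
\end{Lemma}
\begin{proof}
The hypotheses pass to matrix algebras \cite[\S2]{Swa} and to $A^{S^n}\to B^{S^n}$. By \eqref{eq:isotropy} for $\tau_{\geq 0}\kr$, the periodicity of $\L$ and the remark above, it suffices to show that they imply that $\K_0(f)$ and $\GW_0(f)$ are bijective. The first is the second for $A\times A^{\mathrm{op}}$.

Give $M_{2n}(A)$ the involution adjoint to the hyperbolic form, and let $I_n(A)$ be its space of self-adjoint idempotents. Every unimodular form is an orthogonal summand of a free hyperbolic form. Nearby elements of $I_n(A)$ are unitarily conjugate, and isometric summands are joined by a rotation in $I_{2n}(A)$. Hence $\colim_n\pi_0I_n(A)$ is the monoid of isometry classes of forms. By holomorphic functional calculus, $I_n(A)$ is a deformation retract of the open set $U_n(A)$ of self-adjoint matrices whose spectrum misses the line $\operatorname{Re}z=\frac12$. We have $U_n(A)=f^{-1}U_n(B)$. Since points and polygonal paths in $U_n(B)$ can be approximated from the image of $f$, the map $\pi_0U_n(A)\to\pi_0U_n(B)$ is bijective.
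\end{proof}

\begin{proof}[Proof of Theorem~\ref{D} in the hermitian case]
Let $r$ denote the spectral radius. By Pt\'ak's theorem \cite{Pta}, $p(x)=r(x^*x)^{1/2}$ is the largest $C^*$-seminorm on $A_\C$, and $r\leq p$. The map $A_\C\to\widehat A_\C$ has dense image. It detects invertibility: if $a$ becomes invertible, there is $b\in A_\C$ with $p(1-ab)<1$ and $p(1-ba)<1$, so that $ab$ and $ba$ are invertible. By Lemma~\ref{lem:density} it remains to show that $\rho=\dagger\circ*$ is bounded for $p$.

We adapt an argument of Lax \cite{Lax}. Since $*\rho*=\rho^{-1}$ and $\rho$ preserves $r$, we have
\[ p(\rho x)^2=r\big(\rho^{-1}(x^*)\rho(x)\big)=r\big((\rho^2x)^*x\big)\leq p(\rho^2x)\,p(x). \]
So the numbers $a_k=p(\rho^kx)$ satisfy $a_{k+1}^2\leq a_ka_{k+2}$. If $a_1>0$, they are all positive and $a_k\geq a_0(a_1/a_0)^k$ for $k\geq0$. On the other hand $a_k=O(\|\rho\|^k)$, because $p$ is continuous. Hence $p(\rho x)\leq\|\rho\|\,p(x)$.
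\end{proof}

For commutative algebras we need the following consequence of Brumfiel's theorem. It is a form of the result of Bost mentioned in the introduction.

\begin{Lemma}\label{lem:brumfiel}
For a commutative unital Banach algebra $R$ with the identity involution, the signature is a natural isomorphism $\L_0(R)\adjt\cong\KO^0(\Hom(R,\R))\adjt$.
\end{Lemma}
\begin{proof}
For a finite subset $F\subseteq R$, let $R_F$ be the subalgebra it generates and let $V_F=\Hom(R_F,\R)$. Brumfiel's theorem says that the signature $\L_0(R_F)\to\KO^0(V_F)$ is an isomorphism after inverting $2$, see \cite{Bru} and \cite[\S6]{KSW}. Let $K_F\subseteq V_F$ be the compact set of all $v$ with $|v(a)|\leq\|a\|+1$ for $a\in F$. Each element $(\|a\|+1)^2-a^2$ is a square in $R$. If $F'\supseteq F$ contains square roots of these elements for all $a\in F$, then $V_{F'}\to V_F$ lands in $K_F$. Therefore
\[ \colim_F\KO^0(V_F)\cong\colim_F\KO^0(K_F)\cong\KO^0(\lim_FK_F)=\KO^0(\Hom(R,\R)), \]
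by continuity of K-theory on compact Hausdorff spaces. As $\L_0(R)=\colim_F\L_0(R_F)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D} in the commutative case]
Here $\dagger$ is an automorphism, so it acts on $\widehat A$ by functoriality. The Gelfand transform is a K-equivalence for $A_\C$ by \cite{Nov}, and hence for $A$ by descent \cite{Kar01}. The map $\L\to\k^{tC_2}$ is a $2$-adic equivalence for all Banach algebras with involution \cite[Theorem C]{LNS}. So $\L(A)\to\L(\widehat A)$ is a $2$-adic equivalence, and we may invert $2$ from now on.

Give $A_\C$ the antilinear extension of $\dagger$, and let $\gamma$ be its conjugation automorphism. Complexification $c$ and the transfer $t$, which takes the real part of a form, satisfy $tc=2$, $ct=1+\gamma$ and $\gamma c=c$ on L-groups. Multiplying forms by $i$ gives an isomorphism $\L_n(A_\C)\cong\L_{n+2}(A_\C)$ which anticommutes with $\gamma$. Hence, naturally in $(A,\dagger)$,
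\[ \L_n(A_\C)\adjt\cong\L_n(A)\adjt\oplus\L_{n+2}(A)\adjt. \]
The self-adjoint part $R$ of $A_\C$, with the identity involution, has the same complexification as $(A,\dagger)$, and likewise for $\widehat R$ and $(\widehat A,\dagger)$. So we may replace $A$ by $R$.

After inverting $2$, the upper sequence in \eqref{eq:isotropy} splits. Thus for $n\geq0$ the group $\L_n(R)\adjt$ is the cokernel of $\pi_n\k(R)\adjt\to\pi_n\GW_{\mathrm{top}}(R)\adjt$, which is a natural retract of $\L_0(R^{S^n})\adjt$. The algebras $R^{S^n}$ and $\widehat R^{S^n}$ have the same space of real characters, so Lemma~\ref{lem:brumfiel} finishes the proof.
\end{proof}

\section{Examples}

\begin{example}\label{ex:trivial}
Let $\dagger=*$. Then $\k(A_+)=\k(A)\oplus\k(A)$, and the tensor product of modules gives an equivalence $\k(A)\otimes_\ko\k_{C_2}(\R)\simeq\k_{C_2}(A)$. On geometric fixed points we obtain $\ell(A)\simeq\k(A)\otimes_\ko\ell(\R)$, the connective form of \eqref{eq:LNS}. Theorem~\ref{B} gives $\L_0(A)\cong\K_0(A)$, $\L_3(A)\cong\K_{-1}(A)$, and
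\[ \L_1(A)\cong\ker\big(\K_{-1}(A_\C)\to\K_{-1}(A)\big),\qquad\L_2(A)\cong\coker\big(\K_0(A)\to\K_0(A_\C)\big). \]
This is \cite[Theorem B]{LNS}, in the form given in the remark which follows it there.
\end{example}

\begin{example}
Let $w\colon G\to\{\pm1\}$ be a non-trivial orientation character with kernel $H$, and give $A=C^*_rG$ the involution $g\mapsto w(g)g^{-1}$. Then $\alpha(g)=w(g)g$ and $A_+\cong M_2(C^*_rH)$. Therefore
\begin{align*}
\L_0(C^*_rG,w)&\cong\coker\big(\res^G_H\colon\K_0(C^*_rG)\to\K_0(C^*_rH)\big),\\
\L_3(C^*_rG,w)&\cong\ker\big(\ind_H^G\colon\K_{-1}(C^*_rH)\to\K_{-1}(C^*_rG)\big).
\end{align*}
The other two groups are computed from $A_-\cong\C\rtimes_rG$, where $G$ acts on $\C$ by conjugation through $w$.
\end{example}

\begin{example}
Let $A=\mathcal O_2$ be the complex Cuntz algebra, $\alpha$ a complex linear grading and $\dagger=\alpha\circ*$. Then $\K(A)=0$ and $A_-\cong A_+$, so that
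\[ \L_n(\mathcal O_2,\dagger)\cong\K_n(\mathcal O_2\rtimes C_2). \]
For the involution $s_i^\dagger=-s_i^*$, the crossed product is Morita equivalent to the even subalgebra $\mathcal O_4$. The L-groups are then $\Z/3$ in even degrees and zero in odd degrees. By a theorem of Izumi \cite[\S4]{Izu}, any two countable $\Z\adjt$-modules are the K-groups of $\mathcal O_2\rtimes C_2$ for some action. Hence any two such modules occur as $\L_0$ and $\L_1$ for an involution of $\mathcal O_2$. In particular, $\L(A,\dagger)$ is not determined by $\K(A)$ with its duality action, and \cite[Theorem C]{LNS} has no analogue at any odd prime.
\end{example}

\begin{example}\label{ex:lp}
Let $E=\ell^p\oplus\ell^q$ with $1<p<2$ and $\frac1p+\frac1q=1$, with its hyperbolic pairing. Let $A$ be the norm closure of the finite rank operators on $E$, with the adjoint involution. Write $x\otimes y$ for the operator $z\mapsto\langle y,z\rangle x$, and choose $v$ with $\langle v,v\rangle=1$. The self-adjoint idempotent $e=v\otimes v$ generates $\K_0(A)\cong\Z$. It defines a class in $\L_0(A)$ with non-zero image in $\K_0(A)/2$.

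Suppose that $\pi$ is a non-zero continuous representation of $A$ on a Hilbert space. Since $e$ generates a dense ideal, there is a vector $\xi=\pi(e)\xi\neq0$. The bounded map $j(x)=\pi(x\otimes v)\xi$ satisfies $\pi(v\otimes y)j(x)=\langle y,x\rangle\xi$, so it is bounded below. Then $\ell^p$ is isomorphic to a Hilbert space, which is false. Thus $A$ has no non-zero continuous homomorphism to a $C^*$-algebra, and Theorem~\ref{D} does not extend to $A$ for any choice of $\widehat A$.
\end{example}

\section{The signature operator}

We use the class $[D_M]$ of \cite[Definition 8.2]{LNS} and the following facts. The ring map $\tau_\C$ sends the Bott element $\beta_\C$ to $2b_\C$, where $\pi_*\ell(\C)=\Z[b_\C]$, see \cite[Lemma 4.9]{LN}. Being an $\MSO$-module, $\ell(\C)$ splits $2$-locally \cite{TW}:
\begin{equation}\label{eq:EM}
\ell(\C)_{(2)}\simeq\prod_{j\geq0}\Sigma^{2j}H\Z_{(2)}.
\end{equation}
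The idea is that the difference of the two sides in Theorem~\ref{E} comes from characteristic classes which are both torsion and divisible by $2$. For the $2$-local structure of $[D_M]$ itself, see \cite{RW}.

\begin{proof}[Proof of Theorem~\ref{E}]
Put $m=\lfloor n/2\rfloor$ and $z_M=\tau_\C([D_M])-2^m\sigma_\C([M])$. By \cite[Proposition 8.3]{LNS}, $z_M$ is $2$-power torsion for every $M$. So it suffices to show that it vanishes $2$-locally. For $n\leq1$ the group $\ell(\C)_n(M)$ is torsion free, and we assume from now on that $m\geq1$.

\emph{Step 1: $z_M$ is pulled back from a universal class.} Let $T$ be the Thom spectrum of the rank zero virtual bundle $\R^n-\gamma_n$ over $\BSO(n)$. Atiyah duality identifies $E_n(M)$ with $E^0(M^{n-TM})$ for every spectrum $E$. The classifying map of the tangent bundle therefore induces maps
\[ g_M^*\colon E^0(T)\lto E_n(M), \]
natural in $E$. The Thom class $U\in\MSO^0(T)$ is sent to $[M]$.

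The K-homology class of an elliptic operator corresponds to its symbol class under Atiyah duality and the Thom isomorphism for $TM\otimes\C$, see \cite{BD}. The symbol of the signature operator is associated to the oriented frame bundle by means of a fixed $\mathrm{SO}(n)$-equivariant Clifford module. So there is a class $d\in\KU^0(T)$ with $g_M^*d=[D_M]$ for all $M$; compare \cite{Ebe}. As $T$ and $M^{n-TM}$ are connective, we have $\KU^0(T)=\ku^0(T)$ and $\KU_n(M)=\ku_n(M)$. Hence $z_M=g_M^*z$ for
\[ z=\tau_\C(d)-2^m\sigma_\C(U)\in\ell(\C)^0(T). \]

\emph{Step 2: $z$ is divisible by $2$.} Since $\tau_\C\circ\beta_\C=2b_\C\cdot\tau_\C$, the composite $\ku\to\ell(\C)\to\ell(\C)/2$ factors through $\ku/\beta_\C=H\Z$. The image of $d$ in $H^0(T;\Z)\cong\Z$ is $2^m$ times the Thom class. Indeed, $g_{S^n}^*\colon H^0(T;\Z)\to H_n(S^n;\Z)$ is an isomorphism, and the torsion class $z_{S^n}$ has trivial image in $H_n(S^n;\Z)$. By \eqref{eq:EM}, the spectrum $\ell(\C)/2$ is annihilated by $2$. As $m\geq1$, both $\tau_\C(d)$ and $2^m\sigma_\C(U)$ vanish in $(\ell(\C)/2)^0(T)$. So $z$ is divisible by $2$.

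\emph{Step 3: $z_M$ vanishes $2$-locally.} By \eqref{eq:EM} and the Thom isomorphism, $z$ has components $z_j\in H^{2j}(\BSO(n);\Z_{(2)})$. The components of $z_M$ are Poincar\'e dual to the classes $z_j(TM)$. Only those with $2j\leq n$ can be non-zero, and we fix such a $j$.

The class $z_j(TM)$ vanishes rationally for all closed oriented $n$-manifolds $M$. Rationally, $z_j$ is a polynomial in the Pontryagin classes, plus a multiple of the Euler class if $2j=n$. Taking $M=S^n$ shows that this multiple is zero. Next take $M=N\times(S^1)^{n-2j}$, where $N$ runs through the $2j$-dimensional products of the spaces $\C P^{2k}$. By Thom's theorem on the linear independence of Pontryagin numbers, the polynomial is zero too. Thus $z_j$ is torsion.

By Step 2 we can write $z_j=2y$, and then $y$ is torsion as well. All torsion in the integral cohomology of $\BSO(n)$ is annihilated by $2$, see \cite{Bro}. Hence $z_j=0$, and the theorem follows.
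\end{proof}

\end{document}
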